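\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\be}{\boldsymbol{\eta}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\res}{\operatorname{res}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[subsection]
\newtheorem{exa}[Def]{Example}
\newtheorem{rmk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lem}[Def]{Lemma}
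\newtheorem{cor}[Def]{Corollary}

\begin{document}

\title{On $q$-Schur algebras of type B at arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai, Nakano and Xiang proved that the $q$-Schur algebra $S^\B_{Q,q}(n,d)$ is isomorphic to a direct sum of tensor products of $q$-Schur algebras of type A, provided that a polynomial $f^\B_d(Q,q)$ is invertible. This paper treats all parameters. A homomorphism from the type B algebra to the type A algebra is constructed over any commutative ring. It has nilpotent kernel and identifies the cell modules. The blocks on which it is an isomorphism are characterized, and the two algebras are shown not even to be Morita equivalent when $f^\B_d$ is not invertible. The simple modules of $S^\B_{Q,q}(n,d)$ are then classified by an explicit rule, over every field and for all $n\geq 2$, $d$, $Q$ and $q$. As a consequence, the quasi-heredity conjecture of Lai, Nakano and Xiang is settled in every rank. Munasinghe and Webster had settled it for $n\geq 2d$.
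\end{abstract}

\maketitle

%=============================================
\section{Introduction}
%=============================================
\subsection{}
The Hecke algebra $\cH^\B_{Q,q}(d)$ of type B acts on the $d$th tensor power of an $n$-dimensional space $V$. Its centralizer $S^\B=S^\B_{Q,q}(n,d)$ is the $q$-Schur algebra of type B, which goes back to Green \cite{Gr97}. Set
\[
S^\A=\bigoplus_{i=0}^d S_q^\A(\lceil n/2\rceil,i)\otimes S_q^\A(\lfloor n/2\rfloor,d-i),
\qquad
f^\B_d(Q,q)=\prod_{k=1-d}^{d-1}(Q^{-2}+q^{2k}).
\]
Building on a Morita equivalence of Dipper and James \cite{DJ92}, Lai, Nakano and Xiang \cite[Theorem~3.1.1]{LNX} proved that $S^\B\cong S^\A$ over a field in which $f^\B_d\neq0$. Under this hypothesis they deduced a classification of the simple modules, as well as the quasi-heredity of $S^\B$. They conjectured that $S^\B$ is quasi-hereditary only if $f^\B_d\neq 0$ \cite[Conjecture~6.1.3]{LNX}.

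The closest subsequent work is due to Munasinghe and Webster \cite{MW}. They realized $S^\B$ as an idempotent truncation of a cyclotomic $q$-Schur algebra, so that it is always cellular. For $n\geq 2d$ they determined when $S^\B$ is quasi-hereditary, and found that the conjecture has to be modified for odd $n$. They also indexed the simple modules when $n\geq 2d$ and $q^2$ is not a root of unity of order at most $d$.

\subsection{}
This paper makes no assumption on $Q$, $q$, the characteristic, or the relative size of $n\geq 2$ and $d\geq1$. The first result (Theorem~\ref{thm:iso}) extends the isomorphism theorem. Over any commutative ring there is an algebra homomorphism
\[
\Phi:S^\B\longrightarrow S^\A
\]
with the following properties.
\begin{itemize}
\item Its kernel is nilpotent, and the Weyl module $\Delta(\lambda)\boxtimes\Delta(\mu)$ pulls back to the cell module $W(\lambda,\mu)$.
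\item Over a field, it maps a block isomorphically onto a block if and only if $|\lambda|$ is the same for all cell modules $W(\lambda,\mu)$ in that block.
\item It is an isomorphism if $f^\B_d$ is invertible. Otherwise $S^\B$ and $S^\A$ are not Morita equivalent.
\end{itemize}

The second result (Theorem~\ref{thm:simple}) describes how the simple modules of the two algebras are related. Write $n=2r+\epsilon$ with $\epsilon\in\{0,1\}$. The simple $S^\A$-modules $L(\lambda)\boxtimes L(\mu)$ are indexed by the bipartitions of $d$ of the form $\lambda=(\lambda_{1-\epsilon},\dots,\lambda_r)$, $\mu=(\mu_1,\dots,\mu_r)$. The pullback of each has a composition factor $D(\lambda,\mu)$ containing the highest weight. With $\lambda_{r+1}=0$, set
\begin{equation}\label{eq:g}
g_{\lambda,\mu}(Q,q)=\prod_{j=1}^{r}\ \prod_{c=\lambda_{j+1}}^{\lambda_j-1}\bigl(Q^{-2}+q^{2(c-\mu_j-\epsilon)}\bigr).
\end{equation}
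We prove that, over any field, \emph{the modules $D(\lambda,\mu)$ with $g_{\lambda,\mu}(Q,q)\neq0$ form a complete set of pairwise non-isomorphic simple $S^\B$-modules.}

It follows (Theorem~\ref{thm:qh}) that $S^\B$ is quasi-hereditary if and only if
\begin{equation}\label{eq:qh}
Q^{-2}+q^{2k}\neq0\quad\text{for}\quad
\begin{cases}
1-d\leq k\leq d-1&\text{if $n$ is even};\\
1-d\leq k\leq \lfloor d/2\rfloor-2&\text{if $n$ is odd}.
\end{cases}
\end{equation}
Thus the criterion of \cite[Theorem~B]{MW} holds without the hypothesis $n\geq 2d$.

\subsection{}
For even $n$, the algebra $S^\B$ is a slim cyclotomic $q$-Schur algebra of level two. Deng, Du and Yang \cite[Theorem~8.5]{DDY} classified the simple modules of such algebras when $q$ is not a root of unity. Song and Wang \cite{SoW} recently obtained the simple modules and the decomposition numbers of cyclotomic $q$-web categories over $\mathbb{C}$, including at roots of unity. In level two this corresponds to even $n\geq 2d$. The classification given here is uniform, and it includes odd $n$, small $n$ and positive characteristic at roots of unity. It does not give decomposition numbers. Our labels are highest weight labels, and we do not determine their bijection with the cellular labels used in \cite{MW}.

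Several ideas come from earlier work. The filtration in Section~\ref{sec:iso} is the one used by Shoji and Wada \cite{ShW} to obtain tensor products of smaller Schur algebras as subquotients of a cyclotomic $q$-Schur algebra. The invariant that separates the simple modules is an analogue of the row equivalence classes in Brundan and Kleshchev's theory of finite $W$-algebras \cite{BK08}. See also \cite{StW} for Jucys--Murphy eigenvalues on maximal vectors for coideal subalgebras. Section~\ref{sec:simple} uses row removal in the spirit of \cite{LM05}, the classical Garnir relations, and two-row symbols as in \cite{LM04}. Its main step is to show that, at a root of unity, all relations among the classes of cell modules are specializations of relations that hold for generic $q$.

%=============================================
\section{Cellular Bases}\label{sec:pre}
%=============================================
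\subsection{Hecke algebras and Schur algebras}
Let $R$ be a commutative ring with units $q,Q$, and put $t=q^{-2}$ and $u=Q^{-2}$. We multiply the generator $T_0$ of \cite{LNX} by $Q^{-1}$ and the other generators by $q^{-1}$. Then $\cH=\cH^\B_{Q,q}(d)$ is generated by $T_0,\dots,T_{d-1}$, subject to the braid relations of type B and
\[
(T_0-u)(T_0+1)=0,\qquad (T_k-t)(T_k+1)=0\quad(k\geq1).
\]
Everything below depends only on $t$ and $u$, and makes sense for any two units $t,u$. Note that $Q^{-2}+q^{2k}=0$ if and only if $ut^k=-1$.

Let $*$ be the anti-involution fixing the generators. Set $L_1=T_0$, $L_{k+1}=t^{-1}T_kL_kT_k$ and $z_i=\prod_{k\leq i}(L_k+1)$. The $L_k$ commute with each other, and a polynomial that is symmetric in $L_k,L_{k+1}$ commutes with $T_k$. In particular, $z_i$ commutes with $\cH_{i,d-i}=\cH(\Sigma_i)\otimes\cH(\Sigma_{d-i})$. For a composition $\nu$ let $x_\nu=\sum_{w\in\Sigma_\nu}T_w$.

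A \emph{weight} is a composition $\nu=(\nu_0,\dots,\nu_r)$ of $d$, with $\nu_0=0$ if $n$ is even. It cuts $\{1,\dots,d\}$ into consecutive intervals numbered $0,\dots,r$. Put $m_\nu=z_{\nu_0}x_\nu$ and $M^\nu=m_\nu\cH$. Expanding $z_{\nu_0}$ shows that $m_\nu$ is the sum of the $T_w$ over the parabolic subgroup $W^\B(\nu_0)\times\Sigma_{\nu_1}\times\dots\times\Sigma_{\nu_r}$. Hence, as in \cite[\S2.5]{LNX} and \cite[\S2.2]{MW},
\[
V^{\otimes d}\cong M:=\bigoplus_\nu M^\nu,\qquad S^\B=\End_\cH(M).
\]
Let $e_\nu\in S^\B$ be the projection onto $M^\nu$. The $\nu$-weight space of an $S^\B$-module $N$ is $e_\nu N$. Similarly, $S^\A=\bigoplus_i\End_{\cH_{i,d-i}}(X_i)$, where
\[
X_i=\bigoplus_{\alpha,\beta}x_\alpha\cH(\Sigma_i)\otimes x_\beta\cH(\Sigma_{d-i}).
\]
Here $\alpha=(\alpha_{1-\epsilon},\dots,\alpha_r)$ and $\beta=(\beta_1,\dots,\beta_r)$ run over the compositions of $i$ and $d-i$.

\subsection{Tableaux}
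For a bipartition $\bl=(\lambda,\mu)$, we number the rows of $\lambda$ from $1-\epsilon$ and the rows of $\mu$ from $1$. The node in row $j$ and column $c$ has \emph{residue}
\[
ut^{c-j-\epsilon}\ \text{ in }\lambda,\qquad -t^{c-j}\ \text{ in }\mu .
\]
Let $\Lambda=\Lambda(n,d)$ be the set of bipartitions of $d$ with no nodes below row $r$. A \emph{semistandard tableau} $\sS=(\sS_1,\sS_2)$ of shape $\bl$ is a pair of semistandard tableaux of shapes $\lambda$ and $\mu$, with entries in $\{1-\epsilon,\dots,r\}$ and $\{1,\dots,r\}$ respectively. Such a tableau exists if and only if $\bl\in\Lambda$. It has \emph{type} $\nu$ if each $j$ occurs $\nu_j$ times. For $\sS$ of type $\nu$ and a standard tableau $\fs$, write $\fs\to\sS$ if $\sS$ is obtained by replacing each entry of $\fs$ by the number of the interval of $\nu$ containing it.

\subsection{The bases}\label{sec:bases}
Let $\ft^{\bl}$ be the standard tableau filled in order along the rows, starting with $\lambda$. Define $d(\fs)\in\Sigma_d$ by $\fs=\ft^{\bl}d(\fs)$, and set
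\[
m_{\fs\ft}=T_{d(\fs)}^*z_{|\lambda|}x_{\bl}T_{d(\ft)},\qquad
m_{\sS\ft}=\sum_{\fs\to\sS}m_{\fs\ft},\qquad
m_{\sS\sT}=\sum_{\ft\to\sT}m_{\sS\ft}.
\]
We use the following results of \cite[Theorems~3.26, 4.14, 6.6, 6.12]{DJM} and \cite[Proposition~3.7]{JM}, truncated to our weights as in \cite[\S2.3]{MW}. Congruences are modulo basis elements of strictly more dominant shape.
\begin{enumerate}[(C1)]
\item The $m_{\fs\ft}$ form a cellular basis of $\cH$. One has $L_km_{\fs\ft}\equiv\res_\fs(k)m_{\fs\ft}+\sum_{\fs'\rhd\fs}c_{\fs'}m_{\fs'\ft}$ for some $c_{\fs'}\in R$, where $\res_\fs(k)$ is the residue of the node containing $k$.
\item The $m_{\sS\ft}$ with $\sS$ of type $\nu$ form a basis of $M^\nu$.
\item For $\sS,\sT$ of the same shape and of types $\nu,\nu'$, there is a homomorphism $\varphi_{\sS\sT}:M^{\nu'}\to M^\nu$ with $m_{\nu'}\mapsto m_{\sS\sT}$. It is left multiplication by an element of $\cH$. These maps form a cellular basis of $S^\B$.
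\item The cell module $W(\bl)$, for $\bl\in\Lambda$, has a basis $\{w_\sS\}$ in which $w_\sS$ has weight the type of $\sS$. If $\varphi\in S^\B$ and $\varphi w_\sS=\sum c_{\sS'}w_{\sS'}$, then $\varphi m_{\sS\ft}\equiv\sum c_{\sS'}m_{\sS'\ft}$ for every $\ft$.
\end{enumerate}
The analogous statements hold in type A \cite[Chapters~3--4]{Ma}. Thus $S^\A$ is cellular with cell modules $\Delta(\lambda)\boxtimes\Delta(\mu)$, for $\bl\in\Lambda$. Both $S^\A$ and $S^\B$ commute with base change, and they are free of the same rank.

Over a field we also use the general theory of cellular algebras \cite{GL}. The simple modules are the heads of the cell modules with nonzero bilinear form, and they are absolutely simple. A basis element of shape $\be$ kills $W(\bl)$ unless $\be\unlhd\bl$. The class of a simple module labelled by $\bl$ is an integral combination of the $[W(\be)]$ with $\be\unlhd\bl$. Central elements act on cell modules by scalars. Finally, the Cartan matrix is $D^{\mathrm{T}}D$, where $D$ is the decomposition matrix. Consequently, for idempotents $e,e'$ in a cellular algebra $A$,
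\begin{equation}\label{eq:dim}
\dim eAe'=\sum_{\bl}\dim eW(\bl)\cdot\dim e'W(\bl).
\end{equation}

%=============================================
\section{The Isomorphism Theorem}\label{sec:iso}
%=============================================
\subsection{The statement}
\begin{thm}\label{thm:iso}
Let $n\geq2$ and $d\geq 1$, and let $q,Q$ be units of a commutative ring $R$. There is a homomorphism of $R$-algebras $\Phi:S^\B\to S^\A$, compatible with base change, with the following properties.
\begin{enumerate}[\rm(a)]
\item $(\ker\Phi)^{d+1}=0$, and $\Phi^*(\Delta(\lambda)\boxtimes\Delta(\mu))\cong W(\lambda,\mu)$ for all $(\lambda,\mu)\in\Lambda$.
\item If $R$ is a field, then $\Phi$ maps a block of $S^\B$ isomorphically onto a block of $S^\A$ if and only if $|\lambda|$ is the same for all cell modules $W(\lambda,\mu)$ in the block.
\item The following are equivalent:
\begin{enumerate}[\rm(i)]
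\item $f^\B_d(Q,q)$ is invertible in $R$;
\item $\Phi$ is an isomorphism;
\item $S^\B$ and $S^\A$ are Morita equivalent as $R$-algebras.
\end{enumerate}
\end{enumerate}
\end{thm}
The implication (ii)$\Rightarrow$(iii) is clear, and (iii)$\Rightarrow$(i) is proved in Section~\ref{sec:converse}. The rest is proved in this section, independently of \cite[Theorem~3.1.1]{LNX}.

\subsection{A left ideal of the Hecke algebra}
Fix $0\leq i\leq d$. Let $\cH_{>i}$ be the span of the $m_{\fs\ft}$ whose shape has $|\lambda|>i$. This is a two-sided ideal by (C1). If $i<d$ it contains $z_{i+1}$, which is a basis element of shape $((1^{i+1}),(1^{d-i-1}))$.

A standard tableau $\fs$ whose shape has $|\lambda|=i$ is determined by the set $C$ of entries in its first component, together with the standardizations $\fs_1,\fs_2$ of its two components. Call $\fs$ \emph{split} if $C=\{1,\dots,i\}$. Let $w_C$ be the shortest permutation taking $\{1,\dots,i\}$ to $C$. Then $T_{d(\fs)}=(T_{d(\fs_1)}\otimes T_{d(\fs_2)})T_{w_C}$. Hence, for split $\ft$,
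\begin{equation}\label{eq:split}
m_{\fs\ft}=T_{w_C}^*\,z_i\,(m_{\fs_1\ft_1}\otimes m_{\fs_2\ft_2}),
\end{equation}
where the last factor is a Murphy basis element of $\cH_{i,d-i}$.

\begin{lem}\label{lem:ideal}
The left ideal $I_i=\cH z_i+\cH_{>i}$ is spanned by $\cH_{>i}$ and the $m_{\fs\ft}$ with $|\lambda|=i$ and $\ft$ split. It is stable under right multiplication by $\cH_{i,d-i}$.
\end{lem}
\begin{proof}
We have $L_1z_i=uz_i$ if $i\geq1$, and $L_{i+1}z_i=z_{i+1}-z_i$ if $i<d$. For $k\neq i$ we have $L_{k+1}z_i=t^{-1}T_k(L_kz_i)T_k$. By induction on $k$,
\[
L_kz_i\in z_i\cH_{i,d-i}+\cH_{>i}\qquad(1\leq k\leq d).
\]
The same therefore holds with $L_k$ replaced by any monomial in $L_1,\dots,L_d$. Since $\cH$ is spanned by the elements $T_wL_1^{c_1}\cdots L_d^{c_d}$ with $w\in\Sigma_d$, we obtain
\[
I_i=\cH(\Sigma_d)z_i+\cH_{>i}=\sum_CT_{w_C}^*z_i\cH_{i,d-i}+\cH_{>i}.
\]
Both claims now follow, using \eqref{eq:split}.
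\end{proof}

\subsection{The homomorphism}
Put
\[
M_{>i}=\bigoplus_\nu (M^\nu\cap\cH_{>i}),\qquad M_{\geq i}=M_{>i-1},\qquad
N_i=\Bigl(\bigoplus_\nu (M^\nu\cap I_i)\Bigr)\Big/M_{>i},
\]
where $M_{\geq0}=M$. By (C3), $M_{>i}$ is an $(S^\B,\cH)$-bimodule and $N_i$ is an $(S^\B,\cH_{i,d-i})$-bimodule. For fixed $\nu$, the $m_{\sS\ft}$ are sums over disjoint sets of basis elements of $\cH$. So (C2) and Lemma~\ref{lem:ideal} show that $N_i$ has a basis consisting of the images of the $m_{\sS\ft}$ with $|\lambda|=i$ and $\ft$ split.

\begin{lem}\label{lem:N}
There is an isomorphism of right $\cH_{i,d-i}$-modules $X_i\to N_i$ sending $m_{\sS_1\ft_1}\otimes m_{\sS_2\ft_2}$ to $m_{\sS\ft}$.
\end{lem}
\begin{proof}
Let $\sS_1,\sS_2$ have types $\alpha,\beta$, so that $\sS$ has type $\nu=\alpha+\beta$, with missing parts read as zero. Then $\fs\to\sS$ if and only if $\fs_1\to\sS_1$, $\fs_2\to\sS_2$, and $C$ meets the $j$th interval of $\nu$ in $\alpha_j$ elements for every $j$. Let $Y_{\alpha,\beta}$ be the sum of the $T_{w_C}^*$ over these sets $C$. By \eqref{eq:split},
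\[
m_{\sS\ft}=Y_{\alpha,\beta}\,z_i\,(m_{\sS_1\ft_1}\otimes m_{\sS_2\ft_2}).
\]
Define the map on the summand $(\alpha,\beta)$ of $X_i$ to be left multiplication by $Y_{\alpha,\beta}z_i$. It is $\cH_{i,d-i}$-linear, and it takes a basis of $X_i$ to a basis of $N_i$.
\end{proof}

We define $\Phi$ by the action of $S^\B$ on the modules $N_i$:
\[
\Phi:S^\B\longrightarrow\bigoplus_{i=0}^d\End_{\cH_{i,d-i}}(N_i)\cong S^\A .
\]
The construction commutes with base change. If $e_\alpha,e_\beta$ denote the weight idempotents of type A, then
\begin{equation}\label{eq:weights}
\Phi(e_\nu)=\sum_{\alpha+\beta=\nu}e_\alpha\otimes e_\beta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:iso}(a)]
Fix a split tableau $\ft$ of shape $\bl$, and let $\varphi\in S^\B$. By (C4), the coefficients of the $m_{\sS'\ft}$ in the $\varphi m_{\sS\ft}$ form the matrix of $\varphi$ on $W(\bl)$. By Lemma~\ref{lem:N} and (C4) in type A, they also form the matrix of $\Phi(\varphi)$ on $\Delta(\lambda)\boxtimes\Delta(\mu)$. This gives the isomorphism.

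For any $\ft$ we have $m_{\sS\ft}=m_{\sS\ft^{\bl}}T_{d(\ft)}$, and $\ft^{\bl}$ is split. So $N_i$ generates $M_{\geq i}/M_{>i}$ as an $\cH$-module, and
\begin{equation}\label{eq:ker}
(\ker\Phi)M_{\geq i}\subseteq M_{>i}\qquad(0\leq i\leq d).
\end{equation}
Since $M_{>d}=0$ and $M$ is a faithful $S^\B$-module, $(\ker\Phi)^{d+1}=0$.
\end{proof}

\subsection{Blocks}
\begin{proof}[Proof of Theorem~\ref{thm:iso}(b)]
Let $e$ be a block idempotent of $S^\B$. It acts on each $W(\bl)$ as $0$ or $1$, and by (a), $\Phi(e)$ acts on $\Delta(\lambda)\boxtimes\Delta(\mu)$ in the same way. Apply \eqref{eq:dim} to $\Phi(e)$ and $1-\Phi(e)$. It shows that $\Phi(e)$ is central and that $\dim\Phi(e)S^\A=\dim eS^\B$. Hence $\Phi$ maps $eS^\B$ isomorphically onto a block if and only if it is injective on $eS^\B$. In that case the image lies in a single summand of $S^\A$, so $|\lambda|$ is constant on the block.

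Conversely, suppose that $|\lambda|=i$ throughout the block. By (C4), $M_{\geq j}/M_{>j}$ is filtered by cell modules with $|\lambda|=j$. Thus $eM=eM_{\geq i}$ and $eM_{>i}=0$. If $\varphi\in eS^\B\cap\ker\Phi$, then \eqref{eq:ker} gives $\varphi M=e\varphi M_{\geq i}\subseteq eM_{>i}=0$. So $\varphi=0$.
\end{proof}

\begin{proof}[Proof of {\rm(i)$\Rightarrow$(ii)} in Theorem~\ref{thm:iso}(c)]
Since $\Phi$ is a map between free modules of the same finite rank, we may reduce modulo maximal ideals and assume that $R$ is a field. Symmetric polynomials in $L_1,\dots,L_d$ define central elements of $S^\B$. By (C1) and (C4), they act on $W(\bl)$ by evaluation at the residues of $\bl$. The multiset of residues is therefore constant on a block. By (b), it suffices to show that this multiset determines $|\lambda|$.

The residues of $\lambda$ have the form $ut^c$ with $|c|<|\lambda|$, and those of $\mu$ have the form $-t^{c'}$ with $|c'|<|\mu|$. We are assuming that $ut^k\neq-1$ for $|k|<d$. Hence the ratio of a residue of $\lambda$ to a residue of $\mu$ is never $1$ or $t^{\pm1}$, and $u$ is not a residue of $\mu$. So a node lies in $\lambda$ exactly when its residue is joined to $u$ by a chain of residues of $\bl$ with successive ratios $t^{\pm1}$.
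\end{proof}

%=============================================
\section{Simple Modules}\label{sec:simple}
%=============================================
From now on $R=K$ is a field, except where stated otherwise.

\subsection{The statement}
For $\bl\in\Lambda$ and $0\leq j\leq r$, let $\rho_j(\bl)$ be the multiset of residues of the nodes in row $j$ of the two components. We call $\rho(\bl)=(\rho_j(\bl))_j$ the \emph{row content} of $\bl$. Let $\wt(\bl)$ be the weight $(|\rho_j(\bl)|)_j$.

Call $\bl$ \emph{reduced} if the product $g_{\lambda,\mu}(Q,q)$ in \eqref{eq:g} is nonzero. Equivalently, there are no $j\geq1$ and $\kappa\in\ZZ$ such that
\begin{equation}\label{eq:bad}
ut^{\kappa-\epsilon}=-1\qquad\text{and}\qquad\lambda_{j+1}\leq\mu_j+\kappa<\lambda_j .
\end{equation}

\begin{thm}\label{thm:simple}
Let $n\geq 2$ and $d\geq1$, and let $q,Q$ be nonzero elements of any field $K$.
\begin{enumerate}[\rm(a)]
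\item For $\bl\in\Lambda$, the module $W(\bl)$ has a unique composition factor $D(\bl)$ in which the weight $\wt(\bl)$ occurs. It is a composition factor of $\Phi^*(L(\lambda)\boxtimes L(\mu))$.
\item $D(\bl)\cong D(\bl')$ if and only if $\rho(\bl)=\rho(\bl')$.
\item The modules $D(\bl)$ with $\bl$ reduced form a complete set of pairwise non-isomorphic simple $S^\B$-modules.
\end{enumerate}
\end{thm}

\begin{exa}
Let $n=3$ and $d=2$. Then $\Lambda$ consists of $((2),\varnothing)$, $((1,1),\varnothing)$, $((1),(1))$ and $(\varnothing,(2))$. The polynomial $g_{\lambda,\mu}$ is $Q^{-2}+q^{-2}$ for $((1,1),\varnothing)$, and it is $1$ for the other three. So there are four simple modules unless $Q^2=-q^2$. In that case there are three, and $D((1,1),\varnothing)\cong D((1),(1))$.
\end{exa}

\subsection{Row contents}
\begin{lem}\label{lem:swap}
\begin{enumerate}[\rm(a)]
\item Let $\bl\in\Lambda$ and $\kappa\in\ZZ$, and suppose that $\lambda_{j+1}\leq\mu_j+\kappa<\lambda_j$ for some $j\geq1$. Then there is $\bl'\in\Lambda$ with $|\lambda'|<|\lambda|$ such that $\rho(\bl')=\rho(\bl)$ over every field and for all parameters satisfying $ut^{\kappa-\epsilon}=-1$.
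\item Every $\bl\in\Lambda$ has the same row content as exactly one reduced element of $\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $p\geq1$ be minimal such that $\mu_i+\kappa<\lambda_i$ for all $p\leq i\leq j$. Put
\[
\lambda_i'=\mu_i+\kappa,\qquad\mu_i'=\lambda_i-\kappa\qquad(p\leq i\leq j),
\]
and leave the other rows unchanged. Then $\lambda'$ is a partition, because $\lambda'_j\geq\lambda_{j+1}$ and $\lambda'_p<\lambda_p$. Also $\mu'$ is a partition, because $\mu'_j>\mu_j$ and, if $p>1$, $\mu'_p\leq\lambda_{p-1}-\kappa\leq\mu_{p-1}$. We have moved nodes from position $(i,c)$ of $\lambda$ to position $(i,c-\kappa)$ of $\mu$. This preserves residues when $ut^{\kappa-\epsilon}=-1$.

(b) Existence follows from (a) by induction on $|\lambda|$. For uniqueness, suppose that $\bl\neq\bl'$ have the same row content. Let $j$ be the last row in which they differ. Corresponding rows have the same total length, so $j\geq1$, and we may assume that $\lambda'_j<\lambda_j$ and $\mu'_j>\mu_j$. Cancelling the common nodes of row $j$ gives an equality of multisets
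\[
\{ut^{c-\epsilon}\mid\lambda'_j\leq c<\lambda_j\}=\{-t^{c}\mid\mu_j\leq c<\mu'_j\}.
\]
Thus $ut^{c-\epsilon}=-t^{\mu_j}$ for some $c$ with $\lambda_{j+1}=\lambda'_{j+1}\leq\lambda'_j\leq c<\lambda_j$. Then \eqref{eq:bad} holds with $\kappa=c-\mu_j$, so $\bl$ is not reduced.
\end{proof}

\subsection{Highest weights}
We order weights by dominance, that is, by comparing partial sums.

\begin{lem}\label{lem:hw}
Every weight of $W(\bl)$ is dominated by $\wt(\bl)$, and the $\wt(\bl)$-weight space is one-dimensional. Theorem~\ref{thm:simple}(a) holds, and the isomorphism class of $D(\bl)$ determines $\rho(\bl)$.
\end{lem}
\begin{proof}
In a semistandard tableau, the entry $j$ occurs only in rows numbered at most $j$. So its type is dominated by $\nu=\wt(\bl)$. Equality holds only for the tableau $\sS$ in which each row $j$ is filled with $j$. This defines $D(\bl)$. By Theorem~\ref{thm:iso}(a), $\Phi^*(L(\lambda)\boxtimes L(\mu))$ is a quotient of $W(\bl)$, and it contains the weight $\nu$ by \eqref{eq:weights}. This proves Theorem~\ref{thm:simple}(a).

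The weight $\nu$ is the unique maximal weight of $D(\bl)$. Let $f$ be a $\Sigma_\nu$-invariant polynomial in $L_1,\dots,L_d$. It commutes with $m_\nu$, so left multiplication by $f$ is an element of $e_\nu S^\B e_\nu$. It acts on the line $e_\nu W(\bl)\cong e_\nu D(\bl)$ by a scalar $c$, and $fm_{\sS\ft}\equiv c\,m_{\sS\ft}$ by (C4). Choose $\fs\to\sS$ minimal in the dominance order and compare the coefficients of $m_{\fs\ft}$. By (C1), $c=f(\res_\fs(1),\dots,\res_\fs(d))$. Taking for $f$ the elementary symmetric polynomials in the $j$th interval of $\nu$, we recover $\rho_j(\bl)$.
\end{proof}

\begin{cor}\label{cor:count}
Suppose that the number of simple $S^\B$-modules is at most the number of reduced elements of $\Lambda$. Then Theorem~\ref{thm:simple} holds. Moreover, whenever $\rho(\bl)=\rho(\bl')$, in the Grothendieck group we have
\begin{equation}\label{eq:rel}
[W(\bl)]-[W(\bl')]\in\sum_{\wt(\be)\lhd\wt(\bl)}\ZZ\,[W(\be)].
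\end{equation}
\end{cor}
\begin{proof}
By Lemmas~\ref{lem:swap}(b) and \ref{lem:hw}, the $D(\be)$ with $\be$ reduced are pairwise non-isomorphic. This gives (c). So any $D(\bl)$ is isomorphic to some $D(\be)$ with $\be$ reduced, and $\be$ must be the reduced bipartition with $\rho(\be)=\rho(\bl)$. This gives (b).

The other composition factors $D(\be)$ of $W(\bl)$ have $\wt(\be)\lhd\wt(\bl)$. By induction on the weight, $[W(\bl)]-[D(\bl)]$ lies in the right-hand side of \eqref{eq:rel}. Now apply (b).
\end{proof}

\subsection{A straightening lemma}
Fix $\kappa\in\ZZ$. In this subsection the rows of both components are numbered from $1$. Give the node $(j,c)$ the content $c-j$ in $\lambda$ and $c-j+\kappa$ in $\mu$. Let $\ch(\lambda,\mu)$ be the formal sum of the content sequences of all standard tableaux of shape $(\lambda,\mu)$.

\begin{lem}\label{lem:straight}
Let $p\in\NN$ and $l\in\NN\cup\{\infty\}$, and let $\mathcal{P}$ be the set of bipartitions of $p$ with $\lambda_1\leq l$. The dimension of the $\QQ$-span of $\{\ch(\lambda,\mu)\mid(\lambda,\mu)\in\mathcal{P}\}$ is at most the number of elements of $\mathcal{P}$ for which no $j\geq1$ satisfies $\lambda_{j+1}\leq\mu_j+\kappa<\lambda_j$.
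\end{lem}
\begin{proof}
Fix $N>p+|\kappa|$. Put $a_j=\lambda_j-j$ and $b_j=\mu_j+\kappa-j$, and encode $(\lambda,\mu)$ by the subsets
\[
A=\{a_1,\dots,a_N\},\qquad B=\{b_1,\dots,b_{N+\kappa}\}
\]
of $\ZZ_{\geq-N}$. The sets $A_0,B_0$ of the empty bipartition are nested, so $|A_0\cup B_0|=N+\max(0,\kappa)$. Put
\[
H(x)=|A\cap\ZZ_{\geq x}|-|B\cap\ZZ_{\geq x}|,\qquad h=\max(0,-\kappa).
\]

\emph{Step 1: the elements of $\mathcal{P}$ with $H\leq h$ everywhere give a spanning set.}
Let $U$ be the $\QQ$-vector space with basis $\{y_x\mid x\geq-N\}$. For a finite set $Z$, let $y_Z$ be the wedge product of the $y_x$, $x\in Z$, in decreasing order. For $x>-N$, let $E_x$ send $y_x$ to $y_{x-1}$ and kill the other basis vectors. It acts on exterior powers and tensor products by the Leibniz rule. On $y_A\otimes y_B$ it removes a node of content $x$ in all possible ways. Hence the coefficient of $(x_1,\dots,x_p)$ in $\ch(\lambda,\mu)$ is the coefficient of $y_{A_0}\otimes y_{B_0}$ in $E_{x_1}\cdots E_{x_p}(y_A\otimes y_B)$.

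Suppose that $H(x)>h$. Put $X=A\cap\ZZ_{\geq x}$ and $Y=B\cap\ZZ_{<x}$. These sets are disjoint, and
\[
|X|+|Y|=H(x)+N+\kappa>|A_0\cup B_0|.
\]
Consider the Garnir map
\[
\theta:\textstyle\bigwedge^{|X|+|Y|}U\otimes\bigwedge^{N-|X|}U\otimes\bigwedge^{N+\kappa-|Y|}U\longrightarrow\bigwedge^NU\otimes\bigwedge^{N+\kappa}U .
\]
It comultiplies the first factor into $\bigwedge^{|X|}U\otimes\bigwedge^{|Y|}U$, and multiplies the two pieces with the second and third factors respectively. It commutes with all the operators $E_{x'}$. Every basis vector occurring in its image involves at least $|X|+|Y|$ distinct indices, so $y_{A_0}\otimes y_{B_0}$ does not occur. Therefore the vector
\[
\theta(y_{X\cup Y}\otimes y_{A\setminus X}\otimes y_{B\setminus Y})=\pm\, y_A\otimes y_B+\sum\pm\, y_{A'}\otimes y_{B'}
\]
gives a linear relation among the corresponding characters.

Each pair $(A',B')$ arises from $(A,B)$ by exchanging a nonempty subset of $X$ with a subset of $Y$. All elements of $Y$ are smaller than all elements of $X$. So $(A',B')$ encodes a bipartition of $p$ with $\lambda'_1\leq\lambda_1$ and $|\lambda'|<|\lambda|$. Step 1 follows by induction on $|\lambda|$.

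\emph{Step 2: counting.}
As $x$ decreases, $H$ traces a path from height $0$ to height $-\kappa$. It has an up step at each $x\in A\setminus B$ and a down step at each $x\in B\setminus A$. A step from height $1$ to height $0$ occurs exactly at the points $b_j$ with $a_{j+1}<b_j<a_j$, that is, with $\lambda_{j+1}\leq\mu_j+\kappa<\lambda_j$. It remains to show that, within $\mathcal{P}$, the paths with $H\leq h$ are as numerous as the paths with no step from $1$ to $0$.

If $\kappa\geq0$, the two conditions are equivalent. Let $\kappa<0$, so that the path ends at height $h\geq1$. A path with $H\leq h$ factors uniquely as
\[
P_0\uparrow P_1\uparrow\cdots\uparrow P_h,
\]
where $P_i$ starts and ends at height $i$ and never rises above it. The displayed steps are the first arrivals at the heights $1,\dots,h$. A path with no step from $1$ to $0$ factors uniquely in the same form, where $P_0$ never rises above $0$ and $P_i$ never falls below $i$ for $i\geq1$. The displayed steps are now the last arrivals from below.

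Reflecting $P_1,\dots,P_h$ is a bijection between the two kinds of paths. We keep the positions of all steps and the set $A\cap B$ fixed. Then $|A|$, $|B|$ and the multiset union of $A$ and $B$ are preserved, and hence so is $p$. The first up step is unchanged, so $\max A$ and $\lambda_1$ are preserved as well.
\end{proof}

\subsection{The case of generic $q$}
We use the following known fact. Let $t\neq1$, and consider finite-dimensional simple modules over the affine Hecke algebra of type A on which all eigenvalues of the $L_k$ lie in one coset of $t^\ZZ$. Then the formal characters of pairwise non-isomorphic such modules are linearly independent. This is \cite[Theorem~3.17]{KL}, transported by the isomorphism of \cite{BK09}. Here the formal character records the dimensions of the joint generalized eigenspaces of the $L_k$.

\begin{prop}\label{prop:generic}
Suppose that $t$ is not a root of unity, that $ut^{\kappa-\epsilon}=-1$ for some $\kappa\in\ZZ$, and that $r\geq d$. Then the number of simple $S^\B$-modules is at most the number of reduced elements of $\Lambda$.
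\end{prop}
\begin{proof}
We may assume that $K$ is algebraically closed. The integer $\kappa$ is unique. A node in a row $j\geq1$ with content $x$, in the sense of the previous subsection, has residue $ut^{x-\epsilon}$.

Put $\omega_l=(l,1^{d-l},0,\dots,0)$ and $\xi_l=m_{\omega_l}$, where $0\leq l\leq d$ if $n$ is odd and $l=0$ if $n$ is even. For any weight $\nu$, the sum of the $T_w$ over $\Sigma_{\nu_1}\times\dots\times\Sigma_{\nu_r}$ is a nonzero multiple of an idempotent that commutes with $\xi_{\nu_0}$. So $M^\nu$ is a direct summand of $\xi_{\nu_0}\cH$. Hence $S^\B$ is Morita equivalent to
\[
S'=\End_\cH\Bigl(\bigoplus_l\xi_l\cH\Bigr).
\]
This algebra is cellular, with basis the $\varphi_{\sS\sT}$ whose types are among the $\omega_l$. We keep the notation $W(\bl)$ for its cell modules, and write $e_l=e_{\omega_l}$.

If $n$ is even, then $S'=\cH$. The characters of its simple modules are linearly independent. By (C1), they lie in the span of the $\ch(\lambda,\mu)$. Apply Lemma~\ref{lem:straight} with $l=\infty$.

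Now let $n$ be odd. Let $\widehat\cH_l\subseteq\cH$ be generated by the $L_k$ and $T_k$ with $k>l$. It is a quotient of the affine Hecke algebra of rank $d-l$. It commutes with $\xi_l$, so left multiplication defines a homomorphism $\widehat\cH_l\to e_lS'e_l$.

A semistandard tableau of type $\omega_l$ amounts to a standard tableau with $1,\dots,l$ in row $0$. Let $\fs,\ft$ be such tableaux of types $\omega_{l'},\omega_{l''}$ and of shape $\bl$, and put $l=\lambda_0$. Then $l\geq l',l''$. We have $z_{|\lambda|}x_{\bl}=y\,\xi_l$ for some $y\in\widehat\cH_l$, so the corresponding basis element of $S'$ is
\[
\varphi_{\fs\ft}:\ \xi_{l''}\longmapsto T_{d(\fs)}^*\,y\,\xi_l\,T_{d(\ft)},
\qquad\text{where }T_{d(\fs)}^*\in\widehat\cH_{l'},\quad T_{d(\ft)}\in\widehat\cH_{l''}.
\]
It has the following two properties.
\begin{enumerate}[(1)]
\item \emph{It factors through $\xi_l\cH$.} Since $\xi_l\in\cH\xi_{l''}$ and $T_{d(\ft)}$ commutes with $\xi_{l''}$, the assignment $\xi_{l''}\mapsto\xi_lT_{d(\ft)}$ defines a homomorphism $\xi_{l''}\cH\to\xi_l\cH$. Since $\xi_l\in\xi_{l'}\cH$, left multiplication by $T_{d(\fs)}^*y$ maps $\xi_l\cH$ into $\xi_{l'}\cH$. The composite is $\varphi_{\fs\ft}$.
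\item \emph{If $l'=l''=l$, it lies in the image of $\widehat\cH_l$.} Indeed, it is then left multiplication by $T_{d(\fs)}^*\,y\,T_{d(\ft)}$.
\end{enumerate}

Fix $l$. Let $P$ be a simple $S'$-module whose cellular label $\bl$ has $\lambda_0=l$. Some basis element of shape $\bl$ acts nontrivially on $P$, so $e_lP\neq0$ by (1). The basis elements of $e_lS'e_l$ have shapes whose row $0$ has length at least $l$. Those for which this length exceeds $l$ kill $P$, and the others lie in the image of $\widehat\cH_l$ by (2). Hence, as $P$ varies, the $e_lP$ are pairwise non-isomorphic simple $\widehat\cH_l$-modules.

The class $[P]$ is a combination of classes $[W(\be)]$ in which row $0$ of $\be$ has length at most $l$. If this length is less than $l$, then $e_lW(\be)=0$. If it equals $l$, then by (C1) and (C4) the character of $e_lW(\be)$ is $\ch(\bar\be)$, where $\bar\be$ is obtained by deleting row $0$. Here $\bar\be$ is a bipartition of $d-l$ whose first component has parts at most $l$.

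By linear independence and Lemma~\ref{lem:straight}, the number of such modules $P$ is at most the number of reduced $\bl\in\Lambda$ with $\lambda_0=l$. Now sum over $l$.
\end{proof}

\subsection{The proof}
\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $K,t,u,n$ be arbitrary. Suppose that $\bl\in\Lambda$ is not reduced. Choose $\kappa$ as in \eqref{eq:bad}, and let $\bl'$ be given by Lemma~\ref{lem:swap}(a). We claim that \eqref{eq:rel} holds for this pair.

Let $\mathbf{t}$ be an indeterminate. Let $\mathcal{O}$ be the localization of $K[\mathbf{t}]$ at $(\mathbf{t}-t)$, and put $F=K(\mathbf{t})$. Over $\mathcal{O}$ take the parameters $\mathbf{t}$ and $\mathbf{u}=-\mathbf{t}^{\epsilon-\kappa}$. They are units, and they specialize to $t$ and $u$. By Lemma~\ref{lem:swap}(a), $\bl$ and $\bl'$ have the same row content over $F$.

Choose $n'\geq\max(n,2d)$ of the same parity as $n$. By Proposition~\ref{prop:generic} and Corollary~\ref{cor:count}, relation \eqref{eq:rel} holds for the Schur algebra over $F$ attached to $(n',d)$. Apply the exact functor given by the sum of the $e_\nu$ with $\nu_j=0$ for $j>r$. It sends $W(\be)$ to the corresponding cell module for $(n,d)$ if $\be\in\Lambda(n,d)$, and to zero otherwise. So \eqref{eq:rel} holds over $F$ for $(n,d)$.

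Since $\mathcal{O}$ is a discrete valuation ring, reduction of lattices defines a homomorphism of Grothendieck groups. It sends the class of each cell module over $F$ to the class of the corresponding cell module over $K$. This proves the claim.

Now $\wt(\bl')=\wt(\bl)$ and $|\lambda'|<|\lambda|$. By induction, first on $\wt(\bl)$ and then on $|\lambda|$, every $[W(\bl)]$ is an integral combination of classes $[W(\be)]$ with $\be$ reduced. The integer $\kappa$ may change from one step to the next. The cell modules span the Grothendieck group, so its rank is at most the number of reduced elements of $\Lambda$. Corollary~\ref{cor:count} completes the proof.
\end{proof}

%=============================================
\section{Quasi-Hereditary Structure}
%=============================================
\subsection{The criterion}
\begin{lem}\label{lem:range}
All elements of $\Lambda(n,d)$ are reduced if and only if \eqref{eq:qh} holds.
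\end{lem}
\begin{proof}
We show that the exponents $k=c-\mu_j-\epsilon$ occurring in \eqref{eq:g}, as $\bl$ runs over $\Lambda$, are exactly the integers listed in \eqref{eq:qh}.

Let $n$ be even. Then $(c+1)+\mu_j\leq d$, so $|k|\leq d-1$. A value $0\leq k<d$ occurs for $((d),\varnothing)$. A value $-d<k<0$ occurs for $((d+k),(-k))$.

Let $n$ be odd. Then $\lambda_0\geq\lambda_j\geq c+1$, so $2(c+1)+\mu_j\leq d$. This gives $1-d\leq k\leq\lfloor d/2\rfloor-2$. A value $k\geq-1$ in this range occurs for $((d-k-2,k+2),\varnothing)$. A value $k<-1$ occurs for $((d+k,1),(-k-1))$.

All the bipartitions used here lie in $\Lambda$, because $r\geq1$.
\end{proof}

\begin{thm}\label{thm:qh}
For $n\geq2$ and any field $K$, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $S^\B_{Q,q}(n,d)$ is quasi-hereditary;
\item $S^\B_{Q,q}(n,d)$ has finite global dimension;
\item condition \eqref{eq:qh} holds.
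\end{enumerate}
\end{thm}
\begin{proof}
By a theorem of K\"onig and Xi \cite{KX}, each of (a) and (b) holds for a cellular algebra if and only if the number of simple modules equals the number of cells. Apply Theorem~\ref{thm:simple}(c) and Lemma~\ref{lem:range}.
\end{proof}

\subsection{Necessity of the invertibility condition}\label{sec:converse}
For odd $n$, the algebra $S^\B$ can be quasi-hereditary although $f^\B_d=0$. So counting simple modules is not enough to distinguish it from $S^\A$.

\begin{proof}[Proof of {\rm(iii)$\Rightarrow$(i)} in Theorem~\ref{thm:iso}(c)]
An $R$-linear Morita equivalence descends to every residue field, so we may assume that $R$ is a field. For a cellular algebra, the sum of the entries of the Cartan matrix is the sum of the squares of the lengths of the cell modules. By (iii), this sum is the same for $S^\B$ and $S^\A$.

By Theorem~\ref{thm:iso}(a), the length of $W(\bl)$ is at least that of $\Delta(\lambda)\boxtimes\Delta(\mu)$. So the two lengths are equal for every $\bl$. It follows that $\Phi^*$ takes simple modules to simple modules, and that every simple $S^\B$-module arises in this way. The two algebras have the same number of simple modules, so $\Phi^*$ is a bijection on their isomorphism classes.

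Let $e=e_{(0,d,0,\dots,0)}$, so that $eS^\B e\cong S^\B_{Q,q}(2,d)$. By \eqref{eq:weights}, the idempotent $\Phi(e)$ has a nonzero component in each of the $d+1$ summands of $S^\A$. Hence at least $d+1$ simple $S^\B$-modules are not killed by $e$, and $S^\B_{Q,q}(2,d)$ has at least $d+1$ simple modules. Since $|\Lambda(2,d)|=d+1$, Theorem~\ref{thm:simple}(c) shows that every element of $\Lambda(2,d)$ is reduced. By Lemma~\ref{lem:range}, $f^\B_d(Q,q)\neq0$.
\end{proof}

\begin{cor}
For $n\geq2$ and any field $K$, the algebra $S^\B$ is semisimple if and only if $f^\B_d(Q,q)\neq0$ and $S^\A$ is semisimple.
\end{cor}
\begin{proof}
If $S^\B$ is semisimple, then the nilpotent ideal $\ker\Phi$ is zero. So $\Phi$ is an isomorphism by dimension, and $f^\B_d\neq0$ by Theorem~\ref{thm:iso}(c). The converse also follows from Theorem~\ref{thm:iso}(c).
\end{proof}

\end{document}
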